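\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{quest}{Question}
\newtheorem{prb}{Problem}
\newtheorem{reform}{Reformulation}
\theoremstyle{definition}
\newtheorem{exl}[dfn]{Example}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Centering the midsphere of a solid polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can every convex polyhedron be realized so that its edges touch a sphere centered at its center of mass? This was asked by L\'angi. We show that the answer is negative: no pyramid over an $n$-gon with $n \ge 4$ has such a realization.

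The mechanical statement that motivated the question is nevertheless true. Every combinatorial type is realized by a homogeneous solid that has a static equilibrium on each of its faces, edges and vertices. We also assign an explicit sign to every edge and prove that exact centering can fail only if the signs single out a spanning tree. In particular, all simple polyhedra can be centered. The proofs study the volume as a function on a domain in hyperbolic space.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The setup}
A convex polyhedron in $\R^3$ is a \emph{Koebe polyhedron} if all its edges are tangent to one sphere, the \emph{midsphere}. We will use the following form of the Koebe--Andreev--Thurston theorem, see \cite{BS93, Sch92, Spr05}:
\begin{quote}
Every combinatorial type of convex polyhedra has a realization with edges tangent to the unit sphere. Any two such realizations differ by a projective transformation that preserves the sphere.
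\end{quote}
Modulo isometries this leaves three parameters, so one can hope to move a chosen center of the polyhedron to the center of the sphere. Springborn \cite{Spr05} showed that this is possible for the barycenter of the tangency points. L\'angi \cite{Lan21} did the same for a number of other centers, among them the centroids of the $k$-skeleta for $k = 0, 1, 2$. He left open the case of the centroid $\gamma(P)$ of the solid polyhedron $P$.

\begin{dfn}
A Koebe polyhedron $P$ is \emph{centered} if $\gamma(P)$ is the center of its midsphere.
\end{dfn}

\begin{quest}[{\cite[Problem 1]{Lan21}}]
\label{q:1}
Does every combinatorial type contain a centered Koebe polyhedron?
\end{quest}

The interest in this case comes from mechanics. A point $x \in \partial P$ is an \emph{equilibrium} of the homogeneous solid $P$ if the plane through $x$ orthogonal to $x - \gamma(P)$ supports $P$. Each vertex, each open edge and each open face contains at most one equilibrium. Call $P$ \emph{fully balanced} if each of them contains one. Centered Koebe polyhedra are fully balanced. As pointed out in \cite{Lan21}, a positive answer to Question \ref{q:1} would therefore settle the following question, which arises in the study of equilibria of polyhedra \cite{DKLRV20}.

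\begin{quest}
\label{q:2}
Does every combinatorial type contain a fully balanced polyhedron?
\end{quest}

We answer both questions.

\subsection{Types that cannot be centered}
\begin{thm}
\label{thm:Pyr}
For $n \ge 4$, no Koebe polyhedron combinatorially equivalent to the pyramid over an $n$-gon is centered.
\end{thm}

No symmetry of the realization is assumed. Thus the solid centroid behaves differently from the centroids of all lower-dimensional skeleta.

\subsection{Equilibria on all faces, edges and vertices}
\begin{thm}
\label{thm:Bal}
Every combinatorial type of convex polyhedra contains a fully balanced Koebe polyhedron. It can be chosen with midsphere of radius $1$ and with centroid arbitrarily close to the center of the midsphere.
\end{thm}

For the pyramids of Theorem \ref{thm:Pyr}, the infimum of the distance between the two centers is thus zero and is not attained.

\subsection{Types that can be centered}
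\label{sec:Kappa}
Every face plane of a Koebe polyhedron meets the midsphere in a \emph{face circle}. The cone of tangents from every vertex touches the midsphere along a \emph{vertex circle}. Project stereographically from the tangency point of an edge $e$. In suitable coordinates, the circles of the endpoints of $e$ become the lines $x_1 = \pm w$, and the circles of the two faces containing $e$ become the lines $x_2 = \pm \ell$. These four lines bound a rectangle. The tangency points of the other edges at the endpoints of $e$ divide its two sides $x_1 = \pm w$ into segments. Let $\Delta_1, \ldots, \Delta_m$ be their lengths, so that $\sum \Delta_i = 4\ell$, and put
\begin{equation}
\label{eqn:Kappa}
\kappa(e) = 2w^2 - \frac23 \ell^2 - \frac1{12\ell} \sum_{i=1}^m \Delta_i^3 .
\end{equation}
Up to similarity the picture is determined by the combinatorial type and the edge. Hence so is the sign of $\kappa(e)$.

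\begin{thm}
\label{thm:Tree}
If a combinatorial type contains no centered Koebe polyhedron, then its graph has a spanning tree that contains all edges with $\kappa < 0$ and no edge with $\kappa > 0$.
\end{thm}

A \emph{prismatic $3$-circuit} is a triple of faces that share edges pairwise and have no vertex in common.

\begin{cor}
\label{cor:Exist}
A combinatorial type contains a centered Koebe polyhedron in each of the following cases:
\begin{enumerate}
\item it has a prismatic $3$-circuit;
\item it is simple;
\item it is simplicial and has a cycle of three edges that does not bound a face.
\end{enumerate}
\end{cor}

\subsection{Plan of the paper and sources of the method}
Our starting point is the approach of Izmestiev \cite{Izm14}. A projective transformation that fits the centroids of two bodies is a critical point of the difference of the logarithms of two truncated cone volumes. We apply this to a Koebe polyhedron and its midball. The existence theorem for two bodies in \cite{Izm14} requires one of them to contain the other, which is not the case here, and topological arguments are suggested there for such situations. L\'angi's proofs also use integral curves of vector fields in hyperbolic space. The new ingredient is the analysis of the volume near the tangency points, where it has critical points at infinity.

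Section \ref{sec:Reform} sets up the variational problem. Theorem \ref{thm:Pyr} is proved in Section \ref{sec:Pyr}. Section \ref{sec:Edge} describes the volume near a tangency point and proves Theorem \ref{thm:Bal}. Section \ref{sec:Exist} contains the proofs of Theorem \ref{thm:Tree} and Corollary \ref{cor:Exist}. Section \ref{sec:Open} lists what remains open.

\section{Koebe polyhedra as sections of a cone}
\label{sec:Reform}
\subsection{The space of realizations}
Equip $\R^4$ with the form
\[
\ip XY = X_0Y_0 - X_1Y_1 - X_2Y_2 - X_3Y_3 ,
\]
and let $\HH = \{y \mid \ip yy = 1,\ y_0 > 0\}$ be the hyperbolic space, with the Riemannian metric $-\ip\cdot\cdot$. Fix a Koebe polyhedron $P$ whose midsphere is the unit sphere $S$, and identify $S$ with the ideal boundary of $\HH$. For a vertex $v$ let $X_v$ be a positive multiple of $(1,v)$, and let $C$ be the cone spanned by these vectors. For a face $f$ let $N_f$ be the vector with $\ip{N_f}{N_f} = -1$ such that $\ip{N_f}\cdot$ vanishes on the cone over $f$ and is nonnegative on $C$. Put
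\[
D = \{y \in \HH \mid \ip{X_v}y > 0 \text{ for all } v\}, \qquad H_f = \{y \in \HH \mid \ip{N_f}y < 0\} .
\]
The set $D$ is open and convex.

For $y \in D$ the affine space $\{X \mid \ip Xy = 1\}$ is Euclidean with respect to $-\ip\cdot\cdot$. It meets the light cone in the unit sphere centered at $y$, and it meets $C$ in a Koebe polyhedron $P_y$. Projective transformations preserving $S$ are induced by Lorentz transformations. So, by the uniqueness statement quoted above, every Koebe polyhedron of the type of $P$ is similar to some $P_y$.

The inequalities $\ip{X_v}\cdot < 0$ and $\ip{N_f}\cdot < 0$ define open caps $K_v$ and $K_f$ on $S$. We recall the standard properties of this circle pattern, see \cite{BS93, Spr05}. The vertex caps are pairwise disjoint. The closures of two of them meet if and only if the vertices are adjacent, and then only at the tangency point of the common edge. The same holds for the face caps. If $v \in f$, then the circles of $v$ and $f$ cross orthogonally, and otherwise the closures of $K_v$ and $K_f$ are disjoint. The tangency points are the only points of $S$ that lie in no open cap. In particular, the half-spaces $H_f$ are pairwise disjoint.

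\begin{lem}
\label{lem:Metric}
In $P_y$, the distance from the vertex $v$ to the tangency points of its edges, the inradius of the face $f$, and the signed distance from $y$ to the plane of $f$ are equal to
\[
\frac{\sqrt{-\ip{X_v}{X_v}}}{\ip{X_v}y}, \qquad \frac1{\sqrt{1 + \ip{N_f}y^2}}, \qquad \frac{\ip{N_f}y}{\sqrt{1 + \ip{N_f}y^2}},
\]
respectively. The last number is negative if the plane separates $y$ from $P_y$.
\end{lem}
\begin{proof}
The vertex is $X_v/\ip{X_v}y = y + u$ with $u \perp y$, and its Lorentz square is $1 - |u|^2$. This gives the first formula. The component of $N_f$ orthogonal to $y$ has length $\sqrt{1 + \ip{N_f}y^2}$. This gives the third formula, and the second follows by Pythagoras' theorem.
\end{proof}

\subsection{The centroid as a gradient}
Let $V(y)$ be the volume of $P_y$, and put $F = \log V$. Slicing $C$ by the hyperplanes $\ip Xy = t$, we get
\begin{equation}
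\label{eqn:Laplace}
\int_C e^{-\ip Xy}\, dX = 6V(y), \qquad \int_C X e^{-\ip Xy}\, dX = 24 V(y) \gamma(P_y) .
\end{equation}
Differentiation gives $dF(u) = -4\ip{\gamma(P_y)}u$ for $u \perp y$. In terms of the hyperbolic gradient,
\begin{equation}
\label{eqn:Grad}
\grad F(y) = 4(\gamma(P_y) - y) .
\end{equation}
This is the gradient formula of \cite[Sections 4.3 and 6.1]{Izm14}, where the term belonging to the ball is constant on $\HH$. Question \ref{q:1} now takes the following form.

\begin{reform}
Does the function $F \colon D \to \R$ always have a critical point?
\end{reform}

Triangulate $P$ without new vertices. Then \eqref{eqn:Laplace} yields
\begin{equation}
\label{eqn:Triang}
V(y) = \frac16 \sum_{ijkl} \frac{|\det(X_i, X_j, X_k, X_l)|}{\ip{X_i}y \ip{X_j}y \ip{X_k}y \ip{X_l}y},
\end{equation}
the sum being taken over the tetrahedra. Hence $F \to +\infty$ at every boundary point of $D$ in $\HH$. On the other hand, $F \to -\infty$ at every point of $S$ outside the closed vertex caps, since all four factors in each denominator tend to infinity there.

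\section{Pyramids}
\label{sec:Pyr}
\subsection{The equations of a critical point}
Let $n \ge 4$, $\theta = \pi/n$ and $a = \cos\theta$. Put
\[
X_j = (a, \cos 2j\theta, \sin 2j\theta, 0), \quad j = 0, \ldots, n-1, \qquad X_* = (\sin\theta, 0, 0, 1) .
\]
We have $\ip{X_j}{X_{j+1}} = -\ip{X_j}{X_j} = \sin^2\theta$, $\ip{X_*}{X_*} = -a^2$ and $\ip{X_*}{X_j} = a\sin\theta$. So every edge contains exactly one null direction, and these vectors span the cone over a Koebe pyramid. Write
\[
y = (\cosh\eta \cdot y', \sinh\eta), \qquad y' = (\cosh t, \sinh t\cos\phi, \sinh t\sin\phi), \quad t \ge 0,
\]
and abbreviate
\[
s = \tanh\eta, \qquad c = \tanh t, \qquad p = \sin\theta\cosh t .
\]
Then $\ip{X_*}y = (p-s)\cosh\eta$, so that $p > s$ on $D$.

The cone $C$ is the direct sum of the ray through $X_*$ and the cone over the base. The section of the latter by $\ip X{y'} = 1$ is a polygon circumscribed about a unit circle. Its area $A$ is the sum of the tangent lengths of its vertices. By \eqref{eqn:Laplace} and the planar version of Lemma \ref{lem:Metric},
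\begin{equation}
\label{eqn:VPyr}
V = \frac{(1-s^2)^2}{3(p-s)}\, A, \qquad A = \sum_{j=0}^{n-1} \frac{\sin\theta}{a\cosh t - \sinh t\cos(\phi - 2j\theta)} .
\end{equation}
All denominators are positive on $D$.

\begin{lem}
\label{lem:Crit}
At a critical point of $F$ we have $0 < s < 1$, $t > 0$, $\sin n\phi = 0$, and
\begin{equation}
\label{eqn:Crit}
p = \frac{1+3s^2}{4s} \ge \frac{\sqrt3}2, \qquad \frac{\partial\log A}{\partial t} = \lambda c, \quad \text{where } \lambda = \frac{1+3s^2}{1-s^2} > 1 .
\end{equation}
\end{lem}
\begin{proof}
The equation $\partial_sF = 0$ reads $4s(p-s) = 1-s^2$. This gives $s > 0$ and the formula for $p$. Since $\sin\theta < \sqrt3/2$, it follows that $t > 0$. The equation $\partial_tF = 0$ reads $\partial_t\log A = pc/(p-s) = \lambda c$.

The Chebyshev polynomial $T_n$ satisfies
\[
T_n(x) - \cos n\phi = 2^{n-1}\prod_j (x - \cos(\phi - 2j\theta)) .
\]
Taking the logarithmic derivative in $x$, we get
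\begin{equation}
\label{eqn:Cheb}
A = \frac{\sin\theta}{\sinh t} \cdot \frac{T_n'(x)}{T_n(x) - \cos n\phi}, \qquad x = a\coth t .
\end{equation}
Thus $\partial_\phi\log A = -n\sin n\phi/(T_n(x) - \cos n\phi)$, which vanishes only if $\sin n\phi = 0$.
\end{proof}

By rotational symmetry, it remains to exclude $\phi = \theta$ and $\phi = 0$.

\subsection{The two mirror planes}
\begin{lem}
\label{lem:EdgeMirror}
There is no critical point with $\phi = \theta$.
\end{lem}
\begin{proof}
Put $b_j = \cos(2j-1)\theta$, so that $\sum b_j = 0$ and $\sum b_j^2 = n/2$. We have
\[
A = \sin\theta\cosh t \cdot \sum_j \frac{1-c^2}{a - cb_j} .
\]
A direct computation gives
\[
\frac d{dc}\, \frac{1-c^2}{a-cb} = \frac b{a^2} - \frac c{a^2}(a^2-b^2)\,\omega(b), \qquad \omega(b) = \frac{2a-cb}{(a-cb)^2} .
\]
The function $\omega$ is positive and increasing on $[-1,a]$. Each $b_j$ satisfies either $|b_j| \le a$ or $b_j = -1$. Therefore
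\[
\sum_j (a^2-b_j^2)\,\omega(b_j) \ge \omega(-1)\sum_j (a^2-b_j^2) = \omega(-1)\, n\left(a^2 - \tfrac12\right) \ge 0 .
\]
It follows that $A/\cosh t$ is non-increasing in $t$, that is $\partial_t\log A \le c$. This contradicts \eqref{eqn:Crit}.
\end{proof}

\begin{lem}
\label{lem:VertexMirror}
There is no critical point with $\phi = 0$.
\end{lem}
\begin{proof}
The denominator with $j = 0$ in \eqref{eqn:VPyr} is positive, so $a\coth t = \cosh\psi$ with $\psi > 0$. Put $\sigma = 1-p^2$. Then $\sinh^2 t\sinh^2\psi = \sigma$, and in particular $\sigma > 0$. Formula \eqref{eqn:Cheb} becomes
\[
A = n\sin\theta\, \frac{\coth(n\psi/2)}{\sqrt\sigma} .
\]
We have $d\sigma/dt = -2cp^2$ and $d\psi/dt = -c\sinh\psi\cosh\psi/\sigma$. Hence
\[
\frac{\partial\log A}{\partial t} = c\, \frac{p^2+\chi}\sigma, \qquad \chi = \frac{n\sinh 2\psi}{2\sinh n\psi} .
\]
Suppose that \eqref{eqn:Crit} holds, and put $u = s^2 \in (0,1)$. Then
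\[
p^2 = \frac{(3u+1)^2}{16u}, \qquad \sigma = \frac{(9u-1)(1-u)}{16u} \le \frac14 ,
\]
and the equation $p^2 + \chi = \lambda\sigma$ turns into
\begin{equation}
\label{eqn:Chi}
1 - \chi = \frac{(9u+1)(1-u)}{8u} .
\end{equation}

We now bound $\chi$ from below. The derivative of $\log(\sinh x/x)$ is at most $x/3$ for $x > 0$. Consequently $-\log\chi \le (n^2-4)\psi^2/6$. Since $\sinh^2 t = (a^2-\sigma)/\sin^2\theta$ and $a^2 \ge \frac12$,
\[
\psi^2 \le \sinh^2\psi = \frac{\sigma\sin^2\theta}{a^2-\sigma} \le \tan^2\theta\, \frac\sigma{1-2\sigma} .
\]
Further, $(n^2-4)\tan^2\theta \le 12$. Indeed, the left hand side equals $12$ for $n = 4$ and $21(5-2\sqrt5) < 12$ for $n = 5$, while $n\tan(\pi/n) \le 6\tan(\pi/6) = \sqrt{12}$ for $n \ge 6$. Thus $\chi \ge e^{-z}$ with $z = 2\sigma/(1-2\sigma)$. The inequality $\tanh(z/2) \le z/2$ now gives
\[
1 - \chi \le 1 - e^{-z} \le \frac{2z}{2+z} = \frac{2\sigma}{p^2} = \frac{2(9u-1)(1-u)}{(3u+1)^2} .
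\]
Comparing with \eqref{eqn:Chi}, we obtain
\[
0 \ge (9u+1)(3u+1)^2 - 16u(9u-1) = 81u\left(u - \tfrac12\right)^2 + \tfrac{43}4 u + 1 ,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Pyr}]
By Lemmas \ref{lem:Crit}, \ref{lem:EdgeMirror} and \ref{lem:VertexMirror}, the function $F$ has no critical point in $D$. By \eqref{eqn:Grad}, no $P_y$ is centered.
\end{proof}

\section{Near a tangency point}
\label{sec:Edge}
\subsection{Expansion of the volume}
Let $P$ be arbitrary again, and let $e$ be an edge with endpoints $v_\pm$. Choose linear coordinates $(\xi_1, \xi_2, z, \tau)$ on $\R^4$ such that $\ip XX = z\tau - |\xi|^2$ and the tangency point of $e$ corresponds to the positive $z$-axis. The Lebesgue measure is $dX = \frac12\, d\xi\, dz\, d\tau$. In the chart $\tau = 1$ the midsphere is the paraboloid $z = |\xi|^2$, and $\xi$ is a stereographic coordinate on it. The formula
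\[
y = \frac1h (x_1, x_2, |x|^2+h^2, 1), \qquad h > 0,
\]
gives the upper half-space model of $\HH$. Normalizing $\xi$ as in Section \ref{sec:Kappa}, we may take
\[
X_{v_\pm} = (\pm1, 0, 2w, 0), \qquad N_{f_\pm} = (0, \pm1, 2\ell, 0),
\]
where $f_\pm$ are the faces containing $e$. Then
\begin{equation}
\label{eqn:Walls}
\ip{X_{v_\pm}}y = \frac{w \mp x_1}h, \qquad \ip{N_{f_\pm}}y = \frac{\ell \mp x_2}h .
\end{equation}
Introduce $\eps > 0$ and $\beta \in (-\frac\pi2, \frac\pi2)$ by
\[
x_2 = \eps^{-1}\sin\beta, \qquad h = \eps^{-1}\cos\beta .
\]
The coordinates $(x_1, \beta, \eps)$ are orthogonal in the hyperbolic metric. The unit vectors in the last two directions are $\cos\beta\,\partial_\beta$ and $\eps\cos\beta\,\partial_\eps$. Put
\[
T_e(r) = \{y \mid |x_1| < w,\ \eps < r\} .
\]
All other vertices and faces correspond to bounded half-balls. So, for small $r$, the set $T_e(r)$ lies in $D$ and meets $H_f$ only for $f = f_\pm$. As $r \to 0$, these sets are the traces on $D$ of a basis of neighborhoods of the tangency point.

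\begin{lem}
\label{lem:Exp}
For small $r$ we have on $T_e(r)$
\begin{equation}
\label{eqn:Exp}
F = \log\frac{8\ell w}3 - \log(w^2-x_1^2) + 4\log\cos\beta + \eps^2 G(x_1,\beta,\eps) .
\end{equation}
Here $G$ is real analytic in a neighborhood of $[-w,w] \times [-\frac\pi2,\frac\pi2] \times \{0\}$, and $G(0,0,0) = \kappa(e)$.
\end{lem}
\begin{proof}
The cone $C$ lies in the wedge $|\xi_2| \le \ell\tau$ and contains the positive $z$-axis. Its section by $\tau = 1$ therefore has the form
\[
\Pi = \{(\xi,z) \mid |\xi_2| \le \ell,\ z \ge g(\xi)\}
\]
with a convex piecewise linear function $g$. The unbounded edges of $\Pi$ come from the edges of $P$ at $v_\pm$ other than $e$, and have directions $X_{v_\pm}$. Hence, outside a bounded set, $g$ coincides with the function
\[
g_\infty(\xi) = 2w|\xi_1| + g_\pm(\xi_2) \quad \text{for } \pm\xi_1 > 0,
\]
where $g_\pm$ are piecewise linear on $[-\ell,\ell]$. An unbounded edge lies on a line $\xi_2 = t$, $z = \pm2w\xi_1 + g_\pm(t)$. This line touches the paraboloid exactly when $g_\pm(t) = t^2-w^2$, and it does so at $\xi = (\pm w, t)$. Thus $g_\pm$ interpolates $t^2-w^2$ linearly on the segments of Section \ref{sec:Kappa}. The area between a parabola $t^2$ and its chord over a segment of length $\Delta$ is $\Delta^3/6$, so
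\begin{equation}
\label{eqn:IntG}
\int_{-\ell}^\ell (g_+ + g_-)\, dt = \frac43\ell^3 - 4w^2\ell + \frac16\sum_i\Delta_i^3 = -2\ell\,\kappa(e) .
\end{equation}

On $\Pi$ we have $\ip Xy = (z+Q)/2h$ with $Q = |x|^2 + h^2 - 2\xi\cdot x$. Integrating in \eqref{eqn:Laplace} first along the rays of $C$ and then over $z$, we get
\[
V = \frac12\int_\Pi \frac{d\xi\, dz}{\ip Xy^4} = \frac{8h^4}3 \int_{|\xi_2| \le \ell} \frac{d\xi}{(g+Q)^3} .
\]
Note that $\eps^2 Q = 1 - 2\eps\xi_2\sin\beta + \eps^2(x_1^2 - 2\xi_1x_1)$. Replacing $g$ by $g_\infty$ changes the integrand only on a fixed bounded set, and there by $\eps^8$ times an analytic function of $(x_1,\beta,\eps)$. After the replacement the integral over $\xi_1$ is elementary. The result is
\begin{multline*}
\frac{(w^2-x_1^2)V}{\cos^4\beta} \\
= \frac23\sum_\pm (w \pm x_1)\int_{-\ell}^\ell \frac{dt}{\bigl(1 - 2\eps t\sin\beta + \eps^2(g_\pm(t) + x_1^2)\bigr)^2} + \eps^4 E(x_1,\beta,\eps),
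\end{multline*}
with $E$ analytic near the compact set in the statement. At $\eps = 0$ the right hand side equals $8\ell w/3$. The term linear in $\eps$ vanishes, because $\int_{-\ell}^\ell t\, dt = 0$. For $x_1 = \beta = 0$ the right hand side is $\frac{8\ell w}3(1 + \kappa(e)\eps^2 + O(\eps^4))$ by \eqref{eqn:IntG}. It remains to take logarithms.
\end{proof}

\subsection{The central curve and a proof of Theorem \ref{thm:Bal}}
By \eqref{eqn:Exp}, uniformly on $T_e(r)$,
\begin{equation}
\label{eqn:Partials}
\partial_{x_1}F = \frac{2x_1}{w^2-x_1^2} + O(\eps^2), \qquad \partial_\beta F = -4\tan\beta + O(\eps^2) .
\end{equation}
So every common zero of these derivatives has $x_1, \beta = O(\eps^2)$. By the analytic implicit function theorem there is exactly one for each small $\eps$, and it depends analytically on $\eps$, also at $\eps = 0$. We call the resulting curve the \emph{central curve} of $e$. The restriction of $F$ to it is an analytic function
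\begin{equation}
\label{eqn:Fe}
F_e(\eps) = \log\frac{8\ell}{3w} + \kappa(e)\eps^2 + O(\eps^3),
\end{equation}
and $F_e' = \partial_\eps F$ on the curve.

\begin{proof}[Proof of Theorem \ref{thm:Bal}]
Take any edge $e$, and let $y$ run along its central curve with $\eps \to 0$. Write $\gamma = \gamma(P_y)$. By \eqref{eqn:Grad} and \eqref{eqn:Fe},
\[
|\gamma - y| = \tfrac14\eps\cos\beta\,|F_e'(\eps)| = O(\eps^2) .
\]
On the other hand, all coordinates of $y$ are $O(1/\eps)$. By Lemma \ref{lem:Metric}, there is $c > 0$ such that all inradii of faces of $P_y$, and all distances from vertices to the tangency points of their edges, are at least $c\eps$.

The orthogonal projection of $y$ to a face plane is the incenter of the face. Its projection to the line of an edge is the tangency point. Projections do not increase distances. Hence, for small $\eps$, the projection of $\gamma$ to every face plane and to every edge line lies in the relative interior of that face or edge.

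This gives an equilibrium on every face. At a vertex $v$ it gives $(\gamma - v)\cdot(v' - v) > 0$ for all neighbors $v'$, so $v$ is an equilibrium. Finally, let $x$ be the projection of $\gamma$ to an edge. Let $f$ be a face containing this edge, and let $m$ be the inner normal of the edge within $f$. Since $\gamma$ projects into the interior of $f$, we have $(\gamma - x)\cdot m > 0$. This holds for both faces at the edge, so the plane through $x$ orthogonal to $\gamma - x$ supports $P_y$.
\end{proof}

\begin{rem}
Polytopes in which some point projects into the relative interior of every face are called perfectly centered. Broadie \cite{Bro85} showed that they have antiprisms, and Dobbins \cite{Dob17} found a combinatorial $4$-polytope without an antiprism. Thus Question \ref{q:2} has a negative answer in dimension $4$.
\end{rem}

\section{Existence of a centered realization}
\label{sec:Exist}
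\subsection{A descending flow}
In this subsection and the next we assume that $F$ has no critical points. Then none of the analytic functions $F_e$ is constant, so $F_e'$ has a constant nonzero sign $\sgn(e)$ for small $\eps > 0$. Call $e$ \emph{positive} or \emph{negative} accordingly. By \eqref{eqn:Fe}, $\sgn(e)$ is the sign of $\kappa(e)$ whenever $\kappa(e) \ne 0$.

Fix $r > 0$ so small that the following hold. The sets $T_e(2r)$ are pairwise disjoint. The statements of Section \ref{sec:Edge} apply on them, and the error terms in \eqref{eqn:Partials} are less than $\frac12$. The derivative $F_e'$ has sign $\sgn(e)$ on $(0,2r]$.

Consider the set
\[
M = \{y \in D \mid \ip{N_f}y \ge -1 \text{ for all } f\} .
\]
An ideal limit point of $M$ lies in no open cap, so it is a tangency point. Therefore
\begin{equation}
\label{eqn:Bounded}
M \setminus \bigcup_e T_e(r') \text{ is bounded in } \HH \text{ for every } r' \in (0,r] .
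\end{equation}

\begin{lem}
\label{lem:Low}
There is $b \in \R$ such that $\{F < b\} \subset \bigcup_f H_f$.
\end{lem}
\begin{proof}
We must bound $F$ from below on $D \setminus \bigcup_f H_f$, which is a subset of $M$. Outside the sets $T_e(r)$ this follows from \eqref{eqn:Bounded} and \eqref{eqn:Triang}. Inside $T_e(r)$ we have $|x_2| \le \ell$ by \eqref{eqn:Walls}. So $\beta \to 0$ as $\eps \to 0$, and \eqref{eqn:Exp} gives the bound.
\end{proof}

Define the open set
\[
U = \{F < b\} \cup \bigcup_{e \text{ positive}} T_e(r) .
\]

\begin{lem}
\label{lem:Flow}
The set $U$ is connected and simply connected.
\end{lem}
\begin{proof}
We first modify the gradient. On $T_e(2r)$ write $\grad F = Z' + Z''$, where $Z''$ is the component along $\partial_\eps$. The field $Z'$ vanishes only on the central curve. The set
\[
B = \bigcup_e \{y \in T_e(2r) \mid \eps \le r,\ \sgn(e)\,\partial_\eps F \le 0\}
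\]
is closed in $D$ and misses the central curves. Choose a smooth function $\rho \colon D \to [0,1]$ that equals $1$ on $B$ and whose support lies in $\bigcup_e T_e(2r)$ and misses the central curves. Put $Z = \grad F - \rho Z''$. This field has no zeros, and
\begin{equation}
\label{eqn:Z}
dF(Z) \ge |Z|^2 \ \text{ on } D, \qquad \sgn(e)\, d\eps(Z) \ge 0 \ \text{ on } T_e(r) .
\end{equation}

We claim that $|Z| \ge 2$ on $D \setminus M$. For $y \in D \setminus M$, Lemma \ref{lem:Metric} gives a face plane that separates $y$ from $P_y$ and has distance at least $1/\sqrt2$ from $y$. So $|\grad F| \ge 2\sqrt2$ by \eqref{eqn:Grad}, which proves the claim outside the sets $T_e(2r)$. If $y \in T_e(2r) \setminus M$, then $|\tan\beta| > 1$ by \eqref{eqn:Walls}. In this case \eqref{eqn:Partials} gives
\[
|Z| \ge |Z'| \ge \cos\beta\,|\partial_\beta F| \ge 4|\sin\beta| - \tfrac12 \ge 2 .
\]

Consider the forward trajectories of $-Z$. By \eqref{eqn:Z}, a trajectory that has entered $U$ stays there. Let us show that every maximal trajectory $y(t)$, $t \ge 0$, enters $U$. Otherwise $b \le F(y(t)) \le F(y(0))$, and the trajectory avoids $T_e(r)$ for all positive $e$. For negative $e$, the coordinate $\eps$ does not decrease while the trajectory is in $T_e(r)$. So there is $r' \in (0,r]$ such that the trajectory avoids all $T_e(r')$.

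By \eqref{eqn:Bounded}, and because $F \to +\infty$ on $\partial D$, the points of $M \setminus \bigcup_e T_e(r')$ with $F \le F(y(0))$ form a compact subset of $D$. Together with the claim, this shows that $|Z|$ is bounded away from zero along the trajectory. But $\int |Z|^2\, dt \le F(y(0)) - b$ by \eqref{eqn:Z}. Hence the trajectory has finite duration and finite length. It converges to a point of $\HH$, and this point lies in $D$ since $F$ stays bounded. This contradicts maximality.

Multiply $Z$ by a positive function so that its flow becomes complete. Since $U$ is open and forward invariant, the flow of $-Z$ carries any compact subset of $D$ into $U$ in finite time. A path in $D$ with endpoints in $U$, or a disk in $D$ with boundary in $U$, can thus be pushed into $U$, the endpoints or the boundary staying in $U$ all the time. As $D$ is convex, the lemma follows.
\end{proof}

\subsection{The spanning tree}
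\begin{proof}[Proof of Theorem \ref{thm:Tree}]
Let $\Gamma$ be the graph whose nodes are the faces of $P$, two faces being joined if they share a positive edge. We show that $\Gamma$ is a tree.

By Lemma \ref{lem:Low}, $U$ is covered by the open sets $U_f = U \cap H_f$ and the sets $T_e(r)$ with positive $e$. The sets $U_f$ are pairwise disjoint, and so are the sets $T_e(r)$. Moreover, $T_e(r)$ meets $U_f$ if and only if $e \subset f$.

Let $I_f$ be the cap $K_f$ with the closed vertex caps removed. If $K_f$ is viewed as a Poincar\'e disk, then $I_f$ is an open ideal polygon, so it is nonempty and connected. We have $F \to -\infty$ at every point of $I_f$. Hence a compact path in $I_f$, pushed slightly into $\HH$, lies in $U_f$. In particular $U_f \ne \emptyset$ for all $f$. Since $U$ is connected, so is $\Gamma$.

Suppose that $\Gamma$ has a cycle $f_1, e_1, f_2, \ldots, f_k, e_k$. In the coordinates of an edge $e \subset f$, the set $I_f$ contains all points with $|x_1| < w$ and with $x_2$ large and of the appropriate sign. Pushed into $\HH$, such points lie in $T_e(r)$. So $T_{e_{i-1}}(r)$ and $T_{e_i}(r)$ can be joined by a path in $U_{f_i}$. Joining the ends of these paths within the connected sets $T_{e_i}(r)$, we obtain a loop in $U$.

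Define a map $U \to \R/\mathbb Z$ as follows. Outside $T_{e_1}(r)$ it is zero. On $T_{e_1}(r)$ it is a continuous function of $x_2$ that equals $0$ for $x_2 \le -\ell$ and $1$ for $x_2 \ge \ell$. This map is continuous, because it vanishes modulo $1$ on all other sets of our open cover. It has degree $\pm1$ on the loop, which contradicts Lemma \ref{lem:Flow}.

Thus the positive edges form a spanning tree of the dual graph. By planar duality, the negative edges form a spanning tree of the graph of $P$. It contains all edges with $\kappa < 0$ and none with $\kappa > 0$.
\end{proof}

\subsection{Combinatorial conditions}
The segments on either side of the rectangle have total length $2\ell$, so $0 < \sum\Delta_i^3 \le 16\ell^3$. By \eqref{eqn:Kappa},
\begin{equation}
\label{eqn:Signs}
\ell < w \ \Rightarrow\ \kappa(e) > 0, \qquad \ell \ge \sqrt3\, w \ \Rightarrow\ \kappa(e) < 0 .
\end{equation}

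\begin{proof}[Proof of Corollary \ref{cor:Exist}]
(1) Let $e$ be the common edge of two faces of the circuit. In the picture of $e$, the circle of the third face touches both lines $x_2 = \pm\ell$, so it has radius $\ell$. This face contains no endpoint of $e$, so its circle lies in the open strip $|x_1| < w$. Hence $\ell < w$ and $\kappa(e) > 0$. The three edges of the circuit form a cycle in the dual graph, that is a cut of the graph. Every spanning tree contains one of them, and Theorem \ref{thm:Tree} applies.

(2) The regular tetrahedron is centered. By (1), we may assume that $P$ is not a tetrahedron and has no prismatic $3$-circuit. Let $e$ be an edge with faces $f_\pm$, and let $f', f''$ be the third faces at its endpoints. Their circles have radius $\ell$ and centers $(\pm w, 0)$. So $\ell \le w$, with equality only if $f'$ and $f''$ share an edge. In that case the four faces are pairwise adjacent, and each three of them have a common vertex. These four vertices are pairwise adjacent, so the simple polyhedron $P$ is a tetrahedron, contrary to assumption. Thus $\kappa > 0$ for all edges, and Theorem \ref{thm:Tree} applies.

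(3) Let $e$ be an edge of the cycle. In its picture, the circles of the third vertices of the two triangles at $e$ have radius $w$ and centers $(0, \pm\ell)$. The circle of the third vertex of the cycle is different from these. It also has radius $w$, its center lies on the segment between their centers, and it overlaps neither of them. Hence $\ell \ge 2w$ and $\kappa(e) < 0$. No tree contains all three edges of the cycle.
\end{proof}

\begin{exl}
Consider the square pyramid. At a lateral edge, the base gives a circle of radius $\ell$ centered at $(w,0)$. It touches two face circles of radius $\ell/2$ centered at $(-w, \pm\ell/2)$. This forces $\ell^2 = 2w^2$, and so $\kappa = -w^2$. At a base edge both endpoints have degree $3$ and their third faces share no edge, so $\ell < w$ and $\kappa > 0$. The tree of Theorem \ref{thm:Tree} consists of the four lateral edges.
\end{exl}

\section{Open questions}
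\label{sec:Open}
\subsection{The exceptional types}
Theorem \ref{thm:Tree} gives only a necessary condition for the failure of centering, and we have not determined all exceptions.

\begin{prb}
Are there exceptional types other than the pyramids? If all $\kappa(e)$ are nonzero and the edges with $\kappa < 0$ form a spanning tree, can $F$ still have critical points?
\end{prb}

\subsection{Simplicial polyhedra}
Corollary \ref{cor:Exist} does not cover the simplicial types in which every $3$-cycle bounds a face.

\begin{prb}
Does every simplicial type contain a centered Koebe polyhedron?
\end{prb}

\end{document}
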